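\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,microtype}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\crefname{problem}{Problem}{Problems}
\Crefname{problem}{Problem}{Problems}
\theoremstyle{plain}

\nolinenumbers

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathsf W}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\pSSS}{\mathsf{pSSS}}
\newcommand{\pLC}{\mathsf{pLC}}
\newcommand{\Clique}{\mathsf{pClique}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\fr}{\mathsf{frac}}
\newcommand{\sqn}{\mathsf{sq}}
\newcommand{\masks}{\mathsf{masks}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rest}{\mathord\restriction}

\title{Parameterized Subset Sum for Integers Is W[1]-Complete under Turing Reductions}
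\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Subset sum for integers is W[1]-complete under Turing reductions}
\authorrunning{Claude}
\Copyright{}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Subset sum, parameterized complexity, derandomization, weighted clique}

\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We prove that subset sum for binary-encoded integers of arbitrary size,
parameterized by the number of summands, is $\W[1]$-complete under
deterministic fpt Turing reductions. Hence it is fixed-parameter tractable
if and only if $\FPT=\W[1]$. Hardness was shown by Downey and Fellows in 1995.
The best unconditional upper bound so far was $\W[2]$, due to Lohrey, and the known
reduction to the clique problem, due to Abboud, Lewi, and Williams, needs
randomness or an unproved circuit lower bound. Our reduction shortens a hash
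function step by step. If a step fails, the witnesses for the failure
form a data structure that evaluates the current hash test with a bounded number of
table lookups. The result extends to Boolean combinations of
linear constraints with large weights, which include minimum-weight clique
and knapsack with $k$ items.
\end{abstract}

\section{Introduction}

Subset sum is the problem of choosing from a list of integers a sublist with a
prescribed sum. It is $\mathsf{NP}$-complete if the integers are written in binary
\cite{Karp1972}. If exactly $k$ of the $m$ given integers have to be chosen, the
problem is also known as $k$-SUM, and exhaustive search solves it with about $m^k$
additions. Following \cite{Lohrey2026,LohreyRosowski2025}, we write $\pSSS[\Z]$ for
this version, with $k$ as the parameter.

Parameterized complexity asks whether $k$ can be removed from the exponent, that is,
whether the problem lies in $\FPT$. Downey and Fellows
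\cite[Theorem~4.3]{DowneyFellows1995II} showed that $\pSSS[\Z]$ is $\W[1]$-hard, so it is
at least as hard as finding a clique of size $k$. They left open whether it is
harder. Their upper bound $\W[\mathsf P]$ was lowered to $\W[3]$ by
Buss and Islam \cite{BussIslam2007} and recently to $\W[2]$ by Lohrey
\cite[Theorem~4.3]{Lohrey2026}, whose first open problem is the exact complexity of
$\pSSS[\Z]$.

The difficulty lies in the length of the numbers. Abboud, Lewi, and Williams
\cite{AbboudLewiWilliams2014} reduced the problem to the clique problem for numbers with
$\mathcal O(k\log m)$ bits. Longer numbers can be brought to this length by reducing
them modulo a random prime. To remove the randomness, they had to assume that some
function computable in time $2^{\mathcal O(n)}$ has no SAT-oracle circuits of size
$2^{o(n)}$. A suitable modulus must divide none of up to $m^k$ nonzero sums, and an
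fpt-algorithm has no time to list them. The known deterministic methods do not
overcome this. The weight reduction of Frank and Tardos \cite{FrankTardos1987} leaves
numbers with $\poly(m)$ bits, and the universe reduction of Fischer, Kaliciak, and Polak
\cite{FischerKaliciakPolak2024} concerns the fixed value $k=3$.

Our main result is an unconditional deterministic fpt Turing reduction from
$\pSSS[\Z]$ to the clique problem (\cref{thm:main}). Thus $\pSSS[\Z]$ is
$\W[1]$-complete under such reductions, and
\[
 \pSSS[\Z]\in\FPT\quad\Longleftrightarrow\quad\FPT=\W[1].
\]
This settles the open problem with respect to Turing reductions. Our reduction makes
adaptive oracle queries, and we do not prove that $\pSSS[\Z]$ lies in $\W[1]$ as defined
by many-one reductions.

The result follows from a statement about all $k$-tuples at once (\cref{thm:zero-test}).
Given a set $A\subseteq\Z$ and a clique oracle, we compute tables of fpt size such that
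$a_1+\cdots+a_k=0$ can be decided for all $a_1,\ldots,a_k\in A$ by a number of lookups
that depends only on $k$. This removes large weights from many other problems.
We obtain the same classification for Boolean combinations of linear inequalities
(\cref{thm:linear}), and in particular for exact-weight and minimum-weight clique,
for knapsack with $k$ items, and for subset sum in unitriangular matrix groups
(\cref{cor:applications}).

The proof starts from a long hash function without false positives, which we call a
separator. One of its coordinates can be removed if we know a vector that is far from
all sums of $k$ vectors from a certain set $D$ of polynomial size (\cref{lem:eliminate}).
We do not know how to find such a vector in general. Instead we try polynomially many
candidates, namely the coordinatewise products $e\circ d$ of the vectors $d\in D$ with
certain $0/1$-vectors $e$, called masks. If no candidate works, then each $e\circ d$
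is approximately a sum of $k$ vectors from $D$. By distributivity, these polynomially
many identities give a short representation for \emph{every} product of a bounded number
of masks. We can then sum over all coordinates of such a product with a bounded number of
lookups (\cref{lem:count}). This replaces the large conjunction in the $\W[2]$ bound, so the
separator need not be shortened any further. The same mechanism, applied by induction on
the number of coordinates, lets a clique oracle test the candidates in the first place
(\cref{lem:main}).

Several ingredients have predecessors. Finding a vector outside a sumset is a variant of
the remote point problem of Alon, Panigrahy, and Yekhanin
\cite{AlonPanigrahyYekhanin2009}, and Dvir, Golovnev, and Weinstein
\cite{DvirGolovnevWeinstein2019} relate sumsets to linear data structures.
Turning a failed derandomization into a compression scheme is an idea used by Korten
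\cite{Korten2022} and in catalytic computation \cite{CookLiMertzPyne2025}. The rewriting of
approximate products in \cref{lem:count} resembles relinearization in homomorphic
encryption \cite{BrakerskiVaikuntanathan2014}. In \cref{lem:distance} we read off carries
from local digit patterns, as Lohrey does in \cite[Lemma~4.1]{Lohrey2026}. Finally,
\cref{lem:squaring} is a version of the squaring trick of \cite{AbboudLewiWilliams2014} in
which no carries are guessed. Squaring and its iteration go back to Behrend
\cite{Behrend1946} and Rankin \cite{Rankin1961}.

\section{Preliminaries}

\subsection{General notations}

For $i,j\in\Z$ let $[i,j]=\{z\in\Z:i\le z\le j\}$. Logarithms have base $2$.
The letter $f$ denotes a computable function that may change from one occurrence to the
next. The degree of a polynomial hidden in $\poly(\cdots)$ is always an absolute constant.

For $x\in\R$ let $\rd{x}=\lfloor x+1/2\rfloor$, $\fr(x)=x-\lfloor x\rfloor$, and
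$\|x\|=|x-\rd{x}|$. The $i$-th entry of a vector $x\in\R^r$ is $x[i]$. We apply
$\rd{\cdot}$, $\fr$, and reduction modulo an integer entrywise, and put
$\|x\|=\max_i\|x[i]\|$. Then $\|x+y\|\le\|x\|+\|y\|$, and $\|\mu x\|\le|\mu|\,\|x\|$ for
$\mu\in\Z$. We write $\ip{x}{y}$ for the inner product, $x\circ y$ for the entrywise
product, and $\overline 1$ for the all-one vector. The vector $x\rest_\ell$ consists of the
first $\ell$ entries of $x$, and $X\rest_\ell=\{x\rest_\ell:x\in X\}$.

For integers $q\ge1$ and $a$, let $|a|_q=q\,\|a/q\|$ be the distance from $a$ to $q\Z$.
For $x\in\Z^r$ put
\[
 |x|_q=\max_i|x[i]|_q\qquad\text{and}\qquad \sqn_q(x)=\sum_{i=1}^r|x[i]|_q^2 .
\]
Thus $|x|_q^2\le\sqn_q(x)\le r\,|x|_q^2$. We also use Dirichlet's approximation theorem:
for all $\alpha\in\R$ and all integers $H\ge1$ there is $h\in[1,H]$ with
$\|h\alpha\|\le1/H$.

\subsection{Parameterized complexity}

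We follow the terminology of \cite{FlumG06}. An \emph{fpt-algorithm} is a deterministic
algorithm that runs in time $f(k)\cdot\poly(n)$ on inputs of length $n$ with parameter $k$.
An \emph{fpt-algorithm with oracle $K$} may also query the parameterized problem $K$,
provided that the parameter of every query is at most $f(k)$. If it decides a problem $K'$,
it is an \emph{fpt Turing reduction} from $K'$ to $K$. In this case $K\in\FPT$ implies
$K'\in\FPT$. The term \emph{fpt-reduction} refers to many-one reductions.

The problem $\Clique$ asks whether a given graph has a clique of size $k$, where $k$ is the
parameter. It is $\W[1]$-complete under fpt-reductions. So is the model-checking problem
for existential first-order sentences in finite relational structures, parameterized by the
length of the sentence \cite[Chapter~6]{FlumG06}. A problem is therefore $\W[1]$-complete
under fpt Turing reductions if there are such reductions to and from $\Clique$.

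\subsection{Lookup programs}

A \emph{lookup program} with $k$ inputs has variables $x_1,\ldots,x_n$, where $x_j$ ranges
over an explicitly listed finite nonempty set $X_j$. For every $j\in[k+1,n]$ it contains an
instruction
\[
 x_j:=T_j(x_{j_1},\ldots,x_{j_c})\qquad(c\ge0,\ j_1,\ldots,j_c<j),
\]
where $T_j:X_{j_1}\times\cdots\times X_{j_c}\to X_j$ is given by its full table. The inputs
are $x_1,\ldots,x_k$, and the output is $x_n$. An input is \emph{accepted} if the output
is $1$. The \emph{length} of the program is $k$ plus the number of occurrences of variables
in its instructions. The tables do not contribute to the length.

The elements of $X_j$ may be long integers or vectors. What has to be controlled is their
number. For instance, an arithmetic operation or a comparison on integers of absolute value
at most $B$ takes one instruction with a table of size $\poly(B)$. Table entries that no
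run can reach are filled arbitrarily.

\begin{lemma}
\label{lem:search}
There is an fpt-algorithm with oracle $\Clique$ that, given a lookup program, finds an
accepted input or reports that none exists. The parameter is the length of the program.
\end{lemma}

\begin{proof}
Take the structure with universe $\{1\}\cup\bigcup_jX_j$ whose relations are $\{1\}$, the
sets $X_1,\ldots,X_k$, and the graphs of the tables. Some input is accepted if and only if
this structure satisfies the sentence that quantifies $x_1,\ldots,x_n$ existentially and
asserts $x_j\in X_j$ for $j\le k$, all instructions, and $x_n\in\{1\}$. The length of this
sentence is linear in the length of the program, so one query to $\Clique$ decides it.
To find an accepted input, fix $x_1,\ldots,x_k$ one after the other, each time trying all
values in $X_j$.
\end{proof}

\section{Subset sum and zero tests}
\label{sec:problem}

\begin{problem}[{parameterized subset sum for $\Z$, $\pSSS[\Z]$ for short}]\rm~\\
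Input: binary-encoded integers $a_1,\ldots,a_m,t$ and $k\in[1,m]$.\\
Parameter: $k$.\\
Question: Are there indices $i_1<\cdots<i_k$ with $a_{i_1}+\cdots+a_{i_k}=t$?
\end{problem}

Let $A\subseteq\Z$ be finite and nonempty. A \emph{zero test for $(A,k)$} is a lookup program
with $k$ inputs from $A$ that accepts $(a_1,\ldots,a_k)$ if and only if
$a_1+\cdots+a_k=0$. Sections~\ref{sec:separators}--\ref{sec:proof} prove the following
theorem.

\begin{theorem}
\label{thm:zero-test}
There is an fpt-algorithm with oracle $\Clique$ that, given a finite nonempty set $A$ of
binary-encoded integers and a parameter $k\ge1$, computes a zero test for $(A,k)$ of length
at most $f(k)$.
\end{theorem}

Our main result is a direct consequence.

\begin{theorem}
\label{thm:main}
The problem $\pSSS[\Z]$ is $\W[1]$-complete under fpt Turing reductions. In particular,
$\pSSS[\Z]\in\FPT$ if and only if $\FPT=\W[1]$.
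\end{theorem}

\begin{proof}
The problem is $\W[1]$-hard by \cite[Theorem~4.3]{DowneyFellows1995II}. For the upper bound,
compute a zero test for $(\{a_1,\ldots,a_m,-t\},k+1)$. Extend it to a program with inputs
$i_1,\ldots,i_k\in[1,m]$ that checks $i_1<\cdots<i_k$, looks up $a_{i_1},\ldots,a_{i_k}$,
and runs the zero test on these numbers and $-t$. Then apply \cref{lem:search}.
\end{proof}

Lohrey and Rosowski \cite{LohreyRosowski2025} proved that parameterized factorization in
cyclic permutation groups and several change-making problems are equivalent to $\pSSS[\Z]$
under fpt-reductions. \Cref{thm:main} therefore holds for these problems too.

\section{Separators}
\label{sec:separators}

In this section and the next one we fix $k\ge2$ and a power of two $s\ge2^{20}$, and put
\[
 q=s^7\qquad\text{and}\qquad V_r=[0,q-1]^r .
\]
We make no attempt to optimize constants. Fix also a finite nonempty set $A\subseteq\Z$,
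and let $kA$ be the set of all sums of $k$ not necessarily distinct elements of $A$.

For integers $r,g\ge1$, a vector $\theta\in\Q^r$ is an \emph{$(r,g)$-separator} if
\[
 \|v\theta\|\ge2^{-g}\qquad\text{for all }v\in kA\setminus\{0\}.
\]
We call $r$ the \emph{dimension} and $g$ the \emph{precision}. The condition is preserved if
we increase $g$ or replace $\theta$ by $\fr(\theta)$.

\subsection{Trading precision for dimension}

\begin{lemma}
\label{lem:scales}
Let $J,h\ge1$ be integers.
\begin{enumerate}[\rm (1)]
\item If $x\in\R$ and $\|x\|\ge2^{-Jh}$, then $\|2^{jh}x\|\ge2^{-h-1}$ for some
$j\in[0,J-1]$.
\item If $\theta$ is an $(r,Jh)$-separator, then
$(\theta,2^h\theta,\ldots,2^{(J-1)h}\theta)$ is a $(Jr,h+1)$-separator.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ge0$ be minimal with $2^{jh}\|x\|\ge2^{-h-1}$. The assumption gives $j\le J-1$.
Moreover, $2^{jh}\|x\|\le1/2$. This is clear for $j=0$ and follows from minimality for $j>0$.
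Hence $\|2^{jh}x\|=2^{jh}\|x\|$, which proves (1). For (2), apply (1) to an entry $x$ of
$v\theta$ with $\|x\|=\|v\theta\|$.
\end{proof}

\subsection{Removing a coordinate}

A vector $w\in V_r$ is \emph{remote} from a set $D\subseteq V_r$ if
$|d_1+\cdots+d_k-w|_q>k$ for all $d_1,\ldots,d_k\in D$. Put $R=(q^2)!$. Since
$\log R\le14s^{14}\log s$ and $s\ge2^{20}$, we have
\begin{equation}
 8q^3R\le2^{s^{15}}.
 \label{eq:R}
\end{equation}

\begin{lemma}
\label{lem:eliminate}
Let $(\theta,\theta_0)\in\Q^r\times\Q$ be an $(r+1,g)$-separator. Let $D\subseteq V_r$
contain all vectors
\begin{equation}
 \rd{q\,\nu\,2^j a\,\theta/R}\bmod q
 \qquad(a\in A,\ \nu\in[-2q^3,2q^3],\ j\in[0,g+s^{15}]).
 \label{eq:dictionary}
\end{equation}
If $w\in V_r$ is remote from $D$, then $\theta'=(\theta-\theta_0w)/R$ is an
$(r,g+s^{15})$-separator.
\end{lemma}

\begin{proof}
Let $\delta=2^{-g}$ and suppose that the conclusion fails. By \eqref{eq:R} there is
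$v\in kA\setminus\{0\}$ such that $u=v\theta/R\in\Q^r$ and $\alpha=v\theta_0/R\in\Q$ satisfy
\begin{equation}
 \|u-\alpha w\|=\|v\theta'\|<\frac{\delta}{8q^3R}.
 \label{eq:collision}
\end{equation}
We will find an integer $\mu$ for which $\mu\alpha$ is close to $1/q$ modulo $1$. Then $\mu u$
is close to $w/q$, and this will contradict remoteness.

We first claim that $\|R\alpha\|\ge\delta/(2q)$. Otherwise
$\|v\theta_0\|=\|R\alpha\|<\delta$. As the entries of $w$ are integers in $[0,q-1]$, we would
also have
\[
 \|v\theta\|=\|Ru\|\le R\,\|u-\alpha w\|+q\,\|R\alpha\|<\delta .
\]
This is impossible because $(\theta,\theta_0)$ is a separator of precision $g$.

By Dirichlet's theorem there are $h\in[1,q^2]$ and $\beta$ with $|\beta|\le q^{-2}$ and
$h\alpha-\beta\in\Z$. Since $h$ divides $R$, we have
$\|R\alpha\|=\|(R/h)\beta\|\le R|\beta|$. The claim yields $|\beta|\ge\delta/(2qR)>0$.
Choose $j\ge0$ such that $\gamma=2^j\beta$ satisfies $q^{-2}/2<|\gamma|\le q^{-2}$. Then
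\[
 2^j\le\frac{2R}{q\delta}\le2^{g+s^{15}}.
\]
Let $\nu'=\rd{1/(q\gamma)}$. We have $|\nu'|\le2q$ and
$|\nu'\gamma-1/q|\le|\gamma|/2\le1/(2q^2)$. Put $\nu=\nu'h$ and $\mu=\nu2^j$. Then
$|\nu|\le2q^3$ and $\mu\alpha-\nu'\gamma\in\Z$. Consequently,
\begin{equation}
 |\mu|\le\frac{4q^2R}{\delta}\qquad\text{and}\qquad\|\mu\alpha-1/q\|\le\frac1{2q^2}.
 \label{eq:mu}
\end{equation}
From \eqref{eq:collision} and \eqref{eq:mu} we get
\[
 \|\mu u-w/q\|\le|\mu|\,\|u-\alpha w\|+q\,\|\mu\alpha-1/q\|\le\frac1{2q}+\frac1{2q}=\frac1q .
\]
Write $v=a_1+\cdots+a_k$ with $a_p\in A$, and let
$d_p=\rd{q\mu a_p\theta/R}\bmod q\in D$. The vectors $q\mu a_p\theta/R$ sum to $q\mu u$, and
each rounding changes an entry by at most $1/2$. Hence
$|d_1+\cdots+d_k-w|_q\le1+k/2\le k$, so $w$ is not remote from $D$.
\end{proof}

\begin{remark}
\label{rem:division}
The division by $R$ keeps $\alpha$ away from fractions with small denominators. Without it,
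$\alpha$ could be $1/2$, and then $\alpha w$ modulo $1$ would reveal only the parities of the
entries of $w$. We may divide because we test whether a sum is zero in $\Z$, and not
merely modulo some number.
\end{remark}

\subsection{Tests of low precision}

Applications of \cref{lem:eliminate} will raise the precision to about $s^{16}$ bits.
Lowering it to $\mathcal O(\log s)$ bits with \cref{lem:scales} would increase the dimension
too much. We now lower it at the cost of a constant factor in the dimension, using summands
that depend on several input numbers.

A \emph{test of type $(c,L,r,g)$} is a list of functions
$\phi_1,\ldots,\phi_L:A^k\to\Q^r$, each depending on at most $c$ of its $k$ arguments, such
that for all $\overline a=(a_1,\ldots,a_k)\in A^k$ the vector
$x=\sum_{p=1}^L\phi_p(\overline a)$ satisfies
\[
 \|x\|=0\ \text{ if }a_1+\cdots+a_k=0,\qquad\text{and}\qquad\|x\|\ge2^{-g}\ \text{ otherwise.}
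\]
Each $\phi_p$ is represented by the positions of its relevant arguments and a table with at
most $|A|^c$ entries. An $(r,g)$-separator $\theta$ yields a test of type $(1,k,r,g)$ with
$\phi_p(\overline a)=\fr(a_p\theta)$.

\begin{lemma}
\label{lem:squaring}
Let $\phi_1,\ldots,\phi_L$ be a test of type $(c,L,r,g)$, and let $J,h\ge1$ be integers with
$Jh\ge2g$. For $p,p'\in[1,L]$ define $\psi_{p,p'}:A^k\to\Q^{r+J}$ as follows. Its first $r$
entries are those of $\phi_p$ if $p=p'$ and zero otherwise. Its last $J$ entries are
\[
 \fr\bigl(2^{jh}\ip{\phi_p}{\phi_{p'}}-2\ip{\fr(2^{jh}\phi_p)}{\phi_{p'}}\bigr)
 \qquad(j\in[0,J-1]).
\]
Then the $\psi_{p,p'}$ form a test of type $(2c,L^2,r+J,h+3+\lceil\log(Lr)\rceil)$.
\end{lemma}

\begin{proof}
Each $\psi_{p,p'}$ depends on at most $2c$ arguments. Fix $\overline a\in A^k$ and put
\[
 x=\sum_p\phi_p(\overline a),\qquad b_j=\sum_p\fr(2^{jh}\phi_p(\overline a)),\qquad
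 y_j=2^{jh}\ip xx-2\ip{b_j}{x}.
\]
Then $\sum_{p,p'}\psi_{p,p'}(\overline a)$ is congruent to $(x,y_0,\ldots,y_{J-1})$ modulo
$\Z^{r+J}$. Write $x=z+\varepsilon$ with $z=\rd x$. Both $z$ and $2^{jh}x-b_j$ are integer
vectors. Therefore, modulo $1$,
\begin{equation}
\begin{aligned}
 2^{jh}\ip\varepsilon\varepsilon
 &=2^{jh}\ip xx-2\ip{2^{jh}x}{z}+2^{jh}\ip zz\\
 &\equiv2^{jh}\ip xx-2\ip{b_j}{z}
 =y_j+2\ip{b_j}{\varepsilon}.
\end{aligned}
 \label{eq:square}
\end{equation}
If $a_1+\cdots+a_k=0$, then $\varepsilon$ is the zero vector. Hence $x$ and all $y_j$ are
integral, as required.

Now let $a_1+\cdots+a_k\ne0$ and put $\eta=2^{-h-3}/(Lr)$. It suffices to show that
$\|x\|\ge\eta$ or $\|y_j\|\ge\eta$ for some $j$. Assume $\|x\|<\eta$. Since $\|x\|\ge2^{-g}$,
\[
 2^{-Jh}\le2^{-2g}\le\ip\varepsilon\varepsilon\le r\eta^2\le1/2 .
\]
By \cref{lem:scales}(1), some $j\in[0,J-1]$ satisfies
$\|2^{jh}\ip\varepsilon\varepsilon\|\ge2^{-h-1}$. The entries of $b_j$ lie between $0$ and $L$,
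so $|2\ip{b_j}\varepsilon|\le2Lr\eta=2^{-h-2}$. Now \eqref{eq:square} gives
$\|y_j\|\ge2^{-h-2}\ge\eta$.
\end{proof}

\begin{lemma}
\label{lem:low-precision}
Let $L=k^{2^{16}}$ and assume $L\le s$. From an $(s,s^{16})$-separator $\theta$ one can compute
functions $F_1,\ldots,F_L:A^k\to V_{65s}$, each depending on at most $2^{16}$ arguments, such
that for all $\overline a\in A^k$ the vector $X=\sum_{p=1}^LF_p(\overline a)$ satisfies
\[
 |X|_q\le s\ \text{ if }a_1+\cdots+a_k=0,\qquad\text{and}\qquad|X|_q\ge s^3\ \text{ otherwise.}
\]
The running time is polynomial in $s$ and the encoding lengths of $A$ and $\theta$.
\end{lemma}

\begin{proof}
Start with the test of type $(1,k,s,s^{16})$ given by $\theta$, and apply \cref{lem:squaring}
sixteen times with $J=4s$. Every test that occurs has $L'\le L\le s$ functions and dimension
$r\le65s$. Thus $L'r\le s^3/8$, and
\[
 3+\lceil\log(L'r)\rceil\le3\log s\le s/2 .
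\]
In round $i\in[1,15]$ the precision is $s^{17-i}$, and we take $h=s^{16-i}/2$. Then
$Jh=2s^{17-i}$, and the new precision is at most $s^{16-i}/2+s/2\le s^{16-i}$. In round $16$
the precision is $s$, and we take $h=1$. The result is a test $\phi_1,\ldots,\phi_L$ of type
$(2^{16},L,65s,1+3\log s)$.

Let $F_p=\rd{q\phi_p}\bmod q$. Rounding changes each entry of the sum by at most $L/2\le s$.
Hence $|X|_q\le s$ if $a_1+\cdots+a_k=0$, and $|X|_q\ge q/(2s^3)-s\ge s^3$ otherwise.

All tables have at most $|A|^{2^{16}}$ entries. The rationals in them lie between $0$ and $1$,
and a common denominator is at most squared in each round. This gives the time bound.
\end{proof}

\section{Closure tables}
\label{sec:closure}

Let $r\in[1,s]$. A \emph{dictionary} is a set $D\subseteq V_r$ that contains
$s^4\cdot\overline1$. A \emph{mask} is a vector from $\{0,1\}^r$. For a dictionary $D$ and a
set $E$ of masks, a \emph{closure table for $(D,E)$} consists of functions
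$\tau_1,\ldots,\tau_k:E\times D\to D$ such that
\begin{equation}
 |\tau_1(e,d)+\cdots+\tau_k(e,d)-e\circ d|_q\le ks\qquad(e\in E,\ d\in D).
 \label{eq:closure}
\end{equation}
We call an integer $L\ge1$ \emph{admissible} if $2k^{L+1}<s$.

\subsection{Constructing lookup programs from closure tables}

\begin{lemma}
\label{lem:count}
Let $L$ be admissible, and let $\Omega\subseteq\Z^r$ be a finite nonempty set of vectors whose
entries have absolute value at most $s^{16}$. From a closure table for $(D,E)$ with
$E\ne\emptyset$ one can construct a lookup program of length $f(k,L)$ that computes the map
\[
 \Omega\times E^L\to\Z,\qquad
 (\omega,e_1,\ldots,e_L)\mapsto\ip{\omega}{e_1\circ\cdots\circ e_L}.
\]
The construction takes time $f(k,L)\cdot\poly(s,|D|,|E|,|\Omega|)$.
\end{lemma}

\begin{proof}
For $p\in[0,L]$ the program computes a list of $k^p$ elements of $D$, each in its own variable.
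The list for $p=0$ consists of $s^4\cdot\overline1$. For $p\ge1$, it replaces every entry $d$ of
the previous list by $\tau_1(e_p,d),\ldots,\tau_k(e_p,d)$. Let $S_p\in\Z^r$ be the sum of the
$p$-th list. This sum is used only in the analysis. By \eqref{eq:closure},
$|S_p-e_p\circ S_{p-1}|_q\le k^ps$. Multiplication by a mask does not increase $|\cdot|_q$.
With $e=e_1\circ\cdots\circ e_L$, induction therefore gives
\begin{equation}
 |S_L-s^4e|_q\le(k+k^2+\cdots+k^L)s\le k^{L+1}s .
 \label{eq:error}
\end{equation}

By expanding absolute values in base $s$, write each $\omega\in\Omega$ as
$\sum_{j=0}^{16}s^j\omega_j$, where the entries of $\omega_j\in\Z^r$ have absolute value less than
$s$. By \eqref{eq:error}, there are integers $\rho_j$ with
\[
 \ip{\omega_j}{S_L}\equiv s^4\ip{\omega_j}{e}+\rho_j\pmod q,\qquad
 |\rho_j|\le r\cdot s\cdot k^{L+1}s<s^4/2 .
\]
Moreover, $|s^4\ip{\omega_j}{e}+\rho_j|<s^6+s^4/2<q/2$. Thus the residue of $\ip{\omega_j}{S_L}$
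modulo $q$ determines $\ip{\omega_j}{e}$: take its representative of least absolute value, divide
by $s^4$, and round.

The program obtains this residue by applying the table
$(\omega,d)\mapsto\ip{\omega_j}{d}\bmod q$ to the $k^L$ entries $d$ of the last list and adding
the results modulo $q$. It recovers $\ip{\omega_j}{e}$ by one more lookup and outputs
$\sum_{j}s^j\ip{\omega_j}{e}$. Every variable ranges over $D$, $E$, $\Omega$, or an integer
interval of length $\poly(s)$, and every table has at most two arguments.
\end{proof}

Next we use \cref{lem:count} to measure distances modulo $q$. For $u\in V_r$ and $j\in[0,4L-1]$,
let $e_{u,j}$ be the mask whose $i$-th entry is $1$ if and only if $\lfloor4L\,u[i]/q\rfloor=j$.
For $U\subseteq V_r$ put
\[
 \masks_L(U)=\{e_{u,j}:u\in U,\ j\in[0,4L-1]\}.
\]

\begin{lemma}
\label{lem:distance}
Let $L$ be admissible, $\emptyset\ne U\subseteq V_r$, and $w\in V_r$. From a closure table for
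$(D,E)$ with $\masks_L(U)\subseteq E$ one can construct a lookup program of length $f(k,L)$ that
computes a function $N:U^L\to\N$ with the following property. For $u_1,\ldots,u_L\in U$ and
$x=u_1+\cdots+u_L-w$,
\[
 N(u_1,\ldots,u_L)\ge\sqn_q(x),\quad\text{with equality if }|x|_q\le q/4 .
\]
The construction takes time $f(k,L)\cdot\poly(s,|D|,|E|,|U|)$.
\end{lemma}

\begin{proof}
A \emph{pattern} is a tuple $\pi=(\pi_1,\ldots,\pi_L)\in[0,4L-1]^L$. Let
$c_\pi=q(\pi_1+\cdots+\pi_L)/(4L)$, and define $z_\pi\in\Z^r$ by
\begin{equation}
 z_\pi[i]\equiv w[i]\pmod q\qquad\text{and}\qquad c_\pi-q/2\le z_\pi[i]<c_\pi+q/2 .
 \label{eq:representative}
\end{equation}
These vectors do not depend on the input of the program, and $|z_\pi[i]|\le(L+1)q\le s^8$.

For an input $(u_1,\ldots,u_L)$ put $e_\pi=e_{u_1,\pi_1}\circ\cdots\circ e_{u_L,\pi_L}$ and
$y=u_1+\cdots+u_L$, and define
\[
 N(u_1,\ldots,u_L)=\sum_\pi\sum_{i=1}^re_\pi[i]\,(y[i]-z_\pi[i])^2 .
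\]
Fix $i$. Exactly one pattern $\pi$ has $e_\pi[i]=1$, and it satisfies
$c_\pi\le y[i]<c_\pi+q/4$. Since $y[i]-z_\pi[i]\equiv x[i]\pmod q$, coordinate $i$ contributes at
least $|x[i]|_q^2$ to $N$. Suppose that $|x[i]|_q\le q/4$, and choose $z\equiv w[i]\pmod q$ with
$|y[i]-z|=|x[i]|_q$. Then $|z-c_\pi|<q/2$, so $z=z_\pi[i]$ by \eqref{eq:representative}. In this case
the contribution is exactly $|x[i]|_q^2$. Hence $N$ has the stated property.

Expanding the square gives
\[
 N(u_1,\ldots,u_L)=\sum_\pi\Bigl(\sum_{p,p'=1}^L\ip{u_p\circ u_{p'}}{e_\pi}
 -2\sum_{p=1}^L\ip{u_p\circ z_\pi}{e_\pi}+\ip{z_\pi\circ z_\pi}{e_\pi}\Bigr).
\]
Let $\Omega$ be the set of all entrywise products of two vectors from
$U\cup\{z_\pi:\pi\text{ a pattern}\}$. Their entries have absolute value at most $s^{16}$. For
each of the $(4L)^L(L^2+L+1)$ inner products, the program looks up the vector from $\Omega$ and the
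$L$ masks $e_{u_p,\pi_p}$, and runs the program from \cref{lem:count}. It then combines the results.
All partial sums have absolute value at most $f(L)\cdot s^{17}$.
\end{proof}

\subsection{The main lemma}

The vector $w$ in \cref{lem:distance} is arbitrary: the closure table need not contain any entry
related to it. This allows us to extend a closure table by one coordinate at a time.

\begin{lemma}
\label{lem:main}
Assume that $k$ is admissible. There is an fpt-algorithm with oracle $\Clique$ and parameter $k$
that, given $s$ in unary notation, a dictionary $D\subseteq V_r$, and a set
$E\subseteq\{0,1\}^r$, computes
\begin{itemize}
\item a vector $w\in V_r$ that is remote from $D$, or
\item a closure table for $(D,E)$.
\end{itemize}
\end{lemma}

\begin{proof}
After enlarging $E$ we may assume $\masks_k(D)\subseteq E$. For every $\ell\in[1,r]$, the set
$D\rest_\ell$ is then a dictionary with $\masks_k(D\rest_\ell)\subseteq E\rest_\ell$. In stage
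$\ell=1,\ldots,r$ we either find a remote vector or compute a closure table for
$(D\rest_\ell,E\rest_\ell)$.

In stage $\ell$ we go through all pairs $(e,d)\in E\times D$. Put $w=e\circ d\in V_r$. We construct
a lookup program with inputs $d_1,\ldots,d_k\in D$. Write $x=d_1+\cdots+d_k-w$. The program computes
\[
 N'=N(d_1\rest_{\ell-1},\ldots,d_k\rest_{\ell-1})+|x[\ell]|_q^2
\]
and accepts if $N'\le k^2s$. For $\ell=1$ the first summand is omitted. For $\ell>1$, the function
$N$ comes from \cref{lem:distance}, applied with $L=k$, the set $U=D\rest_{\ell-1}$, the vector
$w\rest_{\ell-1}$, and the closure table from stage $\ell-1$. The second summand is obtained by
looking up $d_1[\ell],\ldots,d_k[\ell]$ and computing modulo $q$. The length of the program is at
most $f(k)$, independently of $\ell$. Moreover,
\begin{equation}
 N'\ge\sqn_q(x\rest_\ell),\quad\text{with equality if }|x\rest_\ell|_q\le q/4 .
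 \label{eq:stage}
\end{equation}
We search for an accepted input with \cref{lem:search}.

If there is none, we return $w$. This vector is remote from $D$. Indeed, an input with
$|x|_q\le k$ would satisfy $N'=\sqn_q(x\rest_\ell)\le\ell k^2\le k^2s$ by \eqref{eq:stage} and would
be accepted.

If we find an accepted input $(d_1,\ldots,d_k)$, then \eqref{eq:stage} gives
$|x\rest_\ell|_q\le k\sqrt s\le ks$. We set $\tau_p(e\rest_\ell,d\rest_\ell)=d_p\rest_\ell$ for all
$p\in[1,k]$, unless these values were already defined for an earlier pair. If this happens for all
pairs $(e,d)$, we have a closure table for $(D\rest_\ell,E\rest_\ell)$. After stage $r$ we return
the table.

In total there are at most $r\,|E|\,|D|$ searches, each for a program of length $f(k)$ and size
$f(k)\cdot\poly(s,|D|,|E|)$.
\end{proof}

\section{Construction of the zero test}
\label{sec:proof}

\begin{proof}[Proof of \cref{thm:zero-test}]
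The case $k=1$ needs a single table, so let $k\ge2$. Put $L=k^{2^{16}}$, and let $s_0$ be the least
power of two greater than $2k^{L+1}$. Both numbers depend only on $k$. Every power of two
$s\ge s_0$ satisfies $s\ge\max\{2^{20},L\}$, and both $k$ and $L$ are admissible for it.

The algorithm works in phases. A phase starts with a power of two $s\ge s_0$ and an
$(s,s^{16})$-separator. It either outputs a zero test or produces an $(s/2,(s/2)^{16})$-separator for
the next phase. For the first phase, let $n\ge1$ be minimal such that $k|a|\le2^{n-1}$ for all
$a\in A$. Then $\|v2^{-n}\|\ge2^{-n}$ for all $v\in kA\setminus\{0\}$. Let $s_1$ be the least power
of two with $s_1\ge\max\{n,s_0\}$. We start with $s=s_1$ and the separator
$(2^{-n},0,\ldots,0)\in\Q^{s_1}$.

\medskip\noindent\emph{A phase with $s=s_0$.}
Let $\theta$ be the separator, and put $Q=2k\cdot2^{s_0^{16}}$ and
$H(a)=\rd{Qa\theta}\bmod Q$ for $a\in A$. The number $|H(a_1)+\cdots+H(a_k)|_Q$ is at most $k/2$ if
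$a_1+\cdots+a_k=0$, and at least $2k-k/2$ otherwise. The values of $H$ lie in $[0,Q-1]^{s_0}$, whose
size depends only on $k$. So $k$ lookups in the table of $H$, followed by one lookup in a table of
size $f(k)$, form a zero test. We output it.

\medskip\noindent\emph{A phase with $s>s_0$.}
Apply \cref{lem:low-precision} to the separator with which the phase starts. The resulting functions
$F_1,\ldots,F_L$ are kept for the whole phase. We then perform steps
$r=s-1,s-2,\ldots,s/2^{19}$. Step $r$ starts with an $(r+1,g_r)$-separator, where
$g_r=s^{16}+(s-1-r)s^{15}$.

In step $r$, let $D\subseteq V_r$ be the dictionary consisting of $s^4\cdot\overline1$ and the vectors
\eqref{eq:dictionary} for the current separator. Cut every vector in the tables of $F_1,\ldots,F_L$
into
\[
 B=\lceil65s/r\rceil\le65\cdot2^{19}
\]
consecutive blocks of length $r$, padding the last block with zeros. Let $U\subseteq V_r$ be the set of
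all these blocks, and let $E=\masks_L(U)$. Run the algorithm from \cref{lem:main} on $D$ and $E$.

Suppose first that it returns a closure table. Let $N:U^L\to\N$ be the function from
\cref{lem:distance} for the zero vector $w$. Consider the following program with input
$\overline a\in A^k$. For each $b\in[1,B]$ it looks up the $b$-th blocks of
$F_1(\overline a),\ldots,F_L(\overline a)$ and applies $N$ to them. It accepts if the sum $S$ of these
$B$ values is at most $s^4$. Since $B$ is bounded by an absolute constant, the length of the program is
at most $f(k)$. Let $X=\sum_pF_p(\overline a)$. By \cref{lem:low-precision,lem:distance}:
\begin{itemize}
\item if $a_1+\cdots+a_k=0$, then $|X|_q\le s\le q/4$ and hence $S=\sqn_q(X)\le65s^3\le s^4$;
\item if $a_1+\cdots+a_k\ne0$, then $S\ge\sqn_q(X)\ge|X|_q^2\ge s^6$.
\end{itemize}
Thus the program is a zero test. We output it and stop.

Otherwise the algorithm returns a vector that is remote from $D$. \Cref{lem:eliminate} turns it into an
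$(r,g_r+s^{15})$-separator, with which the next step starts. If this happens in all steps, we end with
an $(s/2^{19},2s^{16})$-separator. Apply \cref{lem:scales}(2) with $J=2^{18}$ and $h=s^{16}/2^{17}$. The
result has dimension $s/2$ and precision $s^{16}/2^{17}+1\le(s/2)^{16}$, as required for the next
phase.

\medskip\noindent\emph{Running time.}
Since $s$ is halved from one phase to the next, there are at most $2s_1$ steps in total. We replace every
separator $\theta$ by $\fr(\theta)$ as soon as it is computed. A common denominator of its entries is
initially $2^n$. It is multiplied by $R\le2^{s_1^{15}}$ in each step and is not changed by
\cref{lem:scales}(2). Hence all separators have encoding length $\poly(s_1)$. Since $g_r\le2s^{16}$, we have
$|D|\le|A|\cdot\poly(s)$. Furthermore $|U|\le BL\,|A|^{2^{16}}$ and $|E|\le4L\,|U|$. By
\cref{lem:low-precision,lem:distance,lem:main}, the total time is therefore $f(k)$ times a polynomial in
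$s_1$ and the encoding length of $A$, and all oracle queries have parameter at most $f(k)$. As
$s_1\le2\max\{n,s_0\}$, this is an fpt bound.
\end{proof}

\section{Linear constraints with large weights}
\label{sec:linear}

A zero test answers correctly on every tuple. It can therefore be combined with further conditions on
the same tuple. Let $U$ be a finite nonempty set. A \emph{linear constraint over $U$} is an expression
\[
 w_1(\overline x_1)+\cdots+w_l(\overline x_l)\ge0,
\]
where $l\ge1$, each $\overline x_p$ is a tuple of $c_p\ge0$ variables, and $w_p:U^{c_p}\to\Z$ is given by
its full table with binary-encoded values. Constants and coefficients can be absorbed into the functions
$w_p$, and an equation is a conjunction of two constraints. A relation on $U$ is expressed by the function
that is $0$ on the relation and $-1$ elsewhere.

\begin{problem}[{parameterized linear constraints, $\pLC$ for short}]\rm~\\
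Input: a finite nonempty set $U$ and a Boolean combination $\Phi$ of linear constraints over $U$.\\
Parameter: the length $k$ of $\Phi$, where each function $w_p$ counts as one symbol.\\
Question: Does some assignment of elements of $U$ to the variables satisfy $\Phi$?
\end{problem}

We pass from inequalities to equations by a known scaling argument; see
\cite{NederlofLeeuwenZwaan2012,VassilevskaWilliams2013}.

\begin{lemma}
\label{lem:inequality}
Let $b_1,\ldots,b_l\in\Z$ have absolute value less than $2^n$. Then $b_1+\cdots+b_l\ge0$ if and only if
there are $j\in[0,n]$ and $c\in[0,l]$ with $\sum_{p=1}^l\lfloor b_p/2^j\rfloor=c$.
\end{lemma}

\begin{proof}
Let $\sigma_j=\sum_p\lfloor b_p/2^j\rfloor$. If some $\sigma_j$ is nonnegative, then
$\sigma_0\ge2^j\sigma_j\ge0$. Conversely, let $\sigma_0\ge0$ and take the largest $j\le n$ with
$\sigma_j\ge0$. If $j=n$, then $\sigma_j=0$, since all its summands are $0$ or $-1$. If $j<n$, then
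$\sigma_j\le2\sigma_{j+1}+l\le l$.
\end{proof}

\begin{theorem}
\label{thm:linear}
The problem $\pLC$ is $\W[1]$-complete under fpt Turing reductions.
\end{theorem}

\begin{proof}
Since edge relations can be expressed, $\Clique$ is a special case of $\pLC$. For the upper bound, push
all negations in $\Phi$ to the constraints. The negation of a constraint with functions $w_1,\ldots,w_l$
is the constraint with functions $-w_1-1,-w_2,\ldots,-w_l$. We may thus assume that $\Phi$ uses only
$\wedge$ and $\vee$.

Let $n\ge1$ be minimal such that all table values $b$ satisfy $|b|<2^n$. Let $A$ consist of the interval
$[-k,0]$ and all numbers $\lfloor b/2^j\rfloor$, where $b$ is a table value and $j\in[0,n]$. Compute a zero
test for $(A,k+1)$ by \cref{thm:zero-test}. Since $0\in A$, it also handles shorter sums.

Now build a lookup program whose inputs are the variables of $\Phi$ and, for each constraint with $l$
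terms, two numbers $j\in[0,n]$ and $c\in[0,l]$. For each constraint it looks up $-c$ and the numbers
$\lfloor w_p(\overline x_p)/2^j\rfloor$ and runs the zero test on them. It then evaluates $\Phi$ with the
answers in place of the constraints. By \cref{lem:inequality} and the monotonicity of $\Phi$, some input is
accepted if and only if $\Phi$ is satisfiable. The program has length at most $f(k)$, so
\cref{lem:search} applies.
\end{proof}

Let $\UT_d(\Z)$ be the group of upper triangular $d\times d$ integer matrices with ones on the diagonal.

\begin{corollary}
\label{cor:applications}
The following problems, with all integers encoded in binary, are $\W[1]$-complete under fpt Turing
reductions. Each of them is in $\FPT$ if and only if $\FPT=\W[1]$.
\begin{enumerate}[\rm (1)]
\item Given a graph with integer weights on vertices and edges, an integer $t$, and a parameter $k$, decide
whether there is a $k$-clique of total weight exactly $t$, or of total weight at most $t$, respectively.
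\item Given $v_1,\ldots,v_m,t\in\Z^d$ and $k$, with parameter $k+d$, decide whether there are
$i_1<\cdots<i_k$ such that $v_{i_1}+\cdots+v_{i_k}\le t$ holds in every coordinate.
\item For fixed $d\ge2$: given $g_1,\ldots,g_m,h\in\UT_d(\Z)$ and a parameter $k$, decide whether there are
$i_1<\cdots<i_k$ with $g_{i_1}\cdots g_{i_k}=h$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both problems in (1) contain $\Clique$, and (2) and (3) contain $\pSSS[\Z]$. The problems in (1) and (2)
are expressed directly by linear constraints whose functions have at most two arguments. For (3), write
$g_i=I+M_i$ with $M_i$ strictly upper triangular. Any product of $d$ such matrices is zero. Hence every
entry of $(I+M_{i_1})\cdots(I+M_{i_k})$ is a sum of at most $2^k$ terms, each depending on fewer than $d$
of the indices. As $d$ is fixed, the tables of these terms have polynomial size. In all cases
\cref{thm:linear} gives the upper bound.
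\end{proof}

Problem (2) includes knapsack with $k$ items, since a lower bound on the profit is an upper bound on its
negative. Optimal weights and profits can be computed by binary search.

\section{Open problems}

Two questions are left open by our method.
\begin{itemize}
\item Is there a many-one fpt-reduction from $\pSSS[\Z]$ to $\Clique$? Our algorithm needs both kinds of
oracle answers. Positive answers supply the entries of closure tables, and negative answers certify that
a vector is remote. For many-one reductions the best upper bound is still $\W[2]$ \cite{Lohrey2026}.
\item Does \cref{thm:main} hold for subset sum in $(\Z/2\Z)^n$, where $n$ is part of the input? Both the
division in \cref{rem:division} and the sums of squares in \cref{lem:distance} rely on working over the
integers. A positive answer for all abelian permutation groups would extend to nilpotent permutation groups
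of fixed class by the reduction in \cite[Section~6]{Lohrey2026}.
\end{itemize}

\section{Disclosure of AI use}

The proofs and the text of this paper were produced by an AI system.

\end{document}
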